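# Classical behaviour at all times: mean-field systems with vanishing noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field systems of $L$ particles are studied in the presence of an isotropic collective noise, whose strength $D$ may vanish with $\hbar\sim 1/L$. For every polynomial Hamiltonian, quantum and classical evolution are shown to agree in trace norm, uniformly in time. The error is at most $\hbar/D$ if classical states are embedded as mixtures of product states, and at most $\hbar^2D^{-3/2}$ if they are embedded by Weyl quantization, up to an arbitrarily small power of $1/\hbar$. Neither of the thresholds $D\sim\hbar$ and $D\sim\hbar^{4/3}$ can be lowered.

## 1. Motivation

Landsman [1] proposed to measure the classicality of a finite system by transition probabilities. For a mean-field system, his classical germ $q$ sends a point $\psi$ of phase space to the product state $\otimes^L\psi$, and his concluding assertion is that at fixed time

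$$\lim_{\hbar\to0}p\big(q(\psi)(t),\,q(\psi(t))\big)=1. \tag{1}$$

As it stands, (1) is false, because the fluctuations around $\psi(t)$ become squeezed, cf. [2,3] and section 6. Bogoliubov theory corrects for this, but with error bounds that grow in time [3,4].

A weak environment is known to help [5]. On flat phase space with diffusion constant $D$, Hernández, Ranard and Riedel [6,7] bounded the discrepancy between quantum and classical evolution by $Ct(\hbar^2D^{-3/2}+\hbar^{1/2})$, using an intermediate mixture of Gaussians. They also showed that $D\sim\hbar^{4/3}$ is a true threshold [8]. A direct comparison has been made in Hilbert–Schmidt norm [9] and, for $D\gtrsim\hbar$, in trace norm [10]; cf. [11] for degenerate diffusion. All these bounds grow at least linearly in $t$. It is asked in [7] whether there are bounds uniform in time, and whether large spins can be treated. The first question is still listed as open in [12].

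We answer both questions for the mean-field systems of [1] with isotropic noise. Let $D=\hbar^\gamma$. For $0\le\gamma<1$ we prove (1), averaged over the noise, *uniformly in* $t\ge0$ (Theorem 1). With Weyl quantization the range extends to $\gamma<4/3$, the comparison is directly in trace norm, and after any fixed positive time the initial state may be arbitrary (Theorem 2).

Relaxation to equilibrium does not account for this. It may take a time $1/D$, and a linear bound summed over that time is small only if $D\gg\hbar^{4/5}$. Instead, we control the accumulated error by the total entropy production, which is $O(\log L)$.

## 2. Observables and states

Fix the number of levels $M\ge2$. The phase space is $P=\mathbb{PC}^M$, and the Hilbert space is the symmetric tensor power $\mathcal H_L=\otimes_S^L\mathbb C^M$, of dimension $d$. For $M=2$ this describes a spin $L/2$. Distinguishable particles that start in $\otimes^L\psi$ remain in $\mathcal H_L$ under the dynamics below. We put

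$$\hbar=1/(L+M/2).$$

The classical algebra is $\mathfrak A_{\rm cl}=C^\infty(P)$, with the trace $\tau$ given by the invariant probability measure. The quantum algebra is $\mathfrak A_{\rm qu}=\mathfrak B(\mathcal H_L)$, with $\tau=d^{-1}{\rm Tr}$. *Statements without a subscript apply to both.* We write $\|A\|$ for the supremum or operator norm, $\|A\|_1=\tau(|A|)$ and $\|A\|_2^2=\tau(A^*A)$.

A state is a density $\rho\ge0$ with $\tau(\rho)=1$, so that in the quantum case $\|\rho-\sigma\|_1$ is the usual trace norm distance of density matrices. The germ $q(\psi)$ is $d$ times the projection onto $\otimes^L\psi$. For mixed quantum states we use Uhlmann's transition probability $p(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ [13], which satisfies $1-p(\rho,\sigma)\le\|\rho-\sigma\|_1$ [14].

Let $T_a$ be a basis of the traceless Hermitian $M\times M$ matrices with ${\rm Tr}\,T_aT_b=\frac12\delta_{ab}$. Put

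$$x_a(\psi)=\langle\psi|T_a|\psi\rangle,\qquad S_a=\sum_{j=1}^LT_a^{(j)},\qquad X_a=\hbar S_a.$$

The group $SU(M)$ acts through the derivations

$$\partial_af(\psi)=\tfrac{d}{ds}f(e^{-isT_a}\psi)\big|_{s=0},\qquad \partial_aA=i[S_a,A].$$

For a word $\alpha$ of length $|\alpha|$, the corresponding product of derivations is $\partial^\alpha$. The Casimir operator $\Delta=\sum_a\partial_a^2$ commutes with them. The algebra decomposes into inequivalent irreducible spaces $V_l$ of *degree* $l$, on which

$$-\Delta=\lambda_l=l(l+M-1).$$

All $l\ge0$ occur in $\mathfrak A_{\rm cl}$, and $0\le l\le L$ occur in $\mathfrak A_{\rm qu}$.

Let $h$ be a real polynomial whose degree and coefficients are bounded independently of $L$. The Hamiltonian is $H=\hbar^{-1}h(X)$, symmetrically ordered. By reordering, each polynomial Hamiltonian $L\tilde H(S/L)$ of [1] takes this form, with $h=\tilde H+O(\hbar)$. Define

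$$\xi_{\rm qu}=i[H,\cdot\,],\qquad \xi_{\rm cl}=\sum_a\frac{\partial h}{\partial x_a}\,\partial_a,\qquad K=\xi+D\Delta\quad(0<D\le1).$$

Observables evolve by $e^{tK}$, and states by its adjoint $\Phi^t=e^{t(-\xi+D\Delta)}$. These maps are positive, unital and trace preserving, and they contract all three norms.

The Lindblad generator $K_{\rm qu}$ describes a white-noise external field common to all particles. The operator $K_{\rm cl}$ generates a diffusion $\psi(t)$, namely the Hamiltonian flow of $h$ perturbed by Brownian motion. We denote its expectation by $\mathbb E$, and put $q(\psi)(t)=\Phi_{\rm qu}^tq(\psi)$.

It is useful to have a common notion of differential operator. A *coefficient* is a polynomial in the $x_a$, or in the $X_a$, with bounded degree and bounded numerical coefficients. Let $\mathcal S$ be the algebra of operators

$$A\mapsto\sum_\alpha b_\alpha(\hbar\partial)^\alpha A$$

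of bounded order, where the $b_\alpha$ are coefficients. It is stable under $[\partial_a,\cdot\,]$. It contains right multiplication by coefficients, since $AX_a=X_aA+i\hbar\partial_aA$. By the Leibniz rule, $\xi=\sum_aE_a\partial_a$ with $E_a\in\mathcal S$, and hence

$$[\partial^\beta,\xi]=\sum_{1\le|\alpha|\le|\beta|}E_{\alpha}\partial^\alpha,\qquad E_\alpha\in\mathcal S. \tag{2}$$

These $E_\alpha$ are uniformly bounded for $\|\cdot\|_2$. Indeed, classically they are multiplication operators, and on $\mathfrak A_{\rm qu}$ each $\hbar\partial_a$ is uniformly bounded.

Finally, $\mathcal R_n$ denotes the class of operators

$$R=\hbar^n\sum_{1\le|\alpha|\le n+1}E_\alpha\partial^\alpha,\qquad E_\alpha\in\mathcal S.$$

## 3. Bandwidth

We write $u\prec v$ if for every $\eta>0$ one has $u\le C_\eta\hbar^{-\eta}v$ for large $L$. Constants may depend on $M$, on the bounds for $h$, and on fixed indices and exponents. They do not depend on $L$, $D$, the time or the state. An element is *negligible* if it and each of its derivatives have norm $O(\hbar^n)$ for every $n$.

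If $A$ has degree at most $l$, then $s\mapsto e^{s\partial_a}A$ has constant norm. Its frequencies lie in $[-l,l]$, because the eigenvalues of $T_a$ differ by at most 1. Bernstein's inequality for bounded functions of exponential type therefore gives

$$\|\partial_aA\|\le l\|A\|,\qquad\|\partial_aA\|_1\le l\|A\|_1. \tag{3}$$

We say that a family $A$ has *bandwidth* $\Lambda\in[1,\hbar^{-1}]$ if there is a fixed $n_0$ such that

$$\|\partial^\alpha A\|_2\prec\hbar^{-n_0}\Lambda^{|\alpha|}\quad\text{for all }\alpha.$$

Part (b) of the following lemma is the analogue of estimates in [9].

**Lemma 1.**

*(a) If $A$ has bandwidth $\Lambda$, its part of degree greater than $\hbar^{-\eta}\Lambda$ is negligible for each $\eta>0$. If also $\|A\|\le2$, then $\|\partial^\alpha A\|\prec\Lambda^{|\alpha|}$.*

*(b) The quantities $N_k(t)=\sum_{|\alpha|=k}\|\partial^\alpha e^{tK}A\|_2^2$ satisfy*

$$N_k(t)\le e^{C_kt}N_k(0),\qquad N_k(t)\le C_k\big(D\min(t,1)\big)^{-k}\|A\|_2^2. \tag{4}$$

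*The first bound also holds for $D=0$. For $D\ge\hbar^2$, bandwidth $D^{-1/2}$ is preserved uniformly in $t\ge0$.*

*(c) If $D\ge\hbar^2$, $\|A\|_2\le1$ and $t\ge t_*:=D^{-1}\log^2\hbar$, then $e^{tK}A-\tau(A)$ is negligible.*

*The same holds with $\Phi^t$ in place of $e^{tK}$.*

*Proof.* Note that $\sum_{|\alpha|=k}\|\partial^\alpha A\|_2^2=\tau(A^*(-\Delta)^kA)$. Taking $k$ large shows that the high part in (a) is $O(\hbar^n)$ in every Sobolev norm. One passes to $\|\cdot\|$ by Sobolev embedding, or by $\|A\|\le\sqrt d\,\|A\|_2$. To the low part one applies (3).

For (b), normalize $N_0(0)=1$. By (2), the antisymmetry of $\xi$ and Hölder's inequality,

$$\dot N_k\le CN_k-2DN_{k+1}\le CN_k-2DN_k^{1+1/k}\qquad(k\ge1).$$

This gives the first bound. The second follows because $u=N_k^{-1/k}$ obeys $k\dot u\ge2D-Cu$. To preserve the bandwidth, use the first bound for $t\le1$ and the second for $t\ge1$.

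For (c), combine $\|e^{tK}A-\tau(A)\|_2\le e^{-Dt}$ with (4), applied to the last unit of time. Replacing $h$ by $-h$ gives the statements for $\Phi^t$. ∎

## 4. Approximate solutions and entropy

The next lemma is the heart of the argument. It says that a certain kind of error, of size $\varepsilon$ per unit time, does not accumulate.

Pairing an error term with an entropy dissipation is a familiar device for classical diffusions, cf. [15]. Quantum relative entropy has also been applied to mean-field limits [16]. The difficulties here are that the error contains high derivatives of the unknown, and that these derivatives do not commute with one another.

Put $\nabla_a=\sqrt D\,\partial_a$ and $\mathcal L=d/ds+K$. Call $Z$ a *remainder* if $\|\nabla^\beta Z\|\prec\hbar^4$ for all $\beta$.

**Lemma 2.** *Fix $n\in\{1,2\}$ and $0<\kappa\le1/3$, and suppose that*

$$\varepsilon:=\hbar^nD^{-(n+1)/2}\le\hbar^\kappa.$$

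*Let $A_s$, $0\le s\le t\le t_*$, be self-adjoint with $\|A_s\|\le2$ and bandwidth $D^{-1/2}$. Suppose that $\mathcal LA=RA+Z$, where $R\in\mathcal R_n$ and $Z$ is a remainder, all bounds being uniform in $s$. Then*

$$\|A_0-e^{tK}A_t\|\prec\varepsilon.$$

*Proof.* By Lemma 1, $\|\nabla^\alpha A\|\prec1$ for all $\alpha$. The hypothesis implies $D\ge\hbar^{4/3}$, so that $\hbar\partial_a$ is $\nabla_a$ times a number at most $\hbar^\kappa$.

*The form of the error.* A *gradient term* of order $k$ is a sum $\sum_{1\le|\alpha|\le k}b_\alpha\nabla^\alpha A$, where the $b_\alpha$ are coefficients. The adjoint of a gradient term, and its image under $\nabla_a$, are gradient terms of some higher order.

We have $\hbar^n\partial^\alpha=\varepsilon D^{(n+1-|\alpha|)/2}\nabla^\alpha$. Hence the terms of $RA/\varepsilon$ with only one derivative carry a factor at most $\sqrt D$. In the other terms we use $b\nabla_aF=\nabla_a(bF)-\sqrt D(\partial_ab)F$. This yields gradient terms $Y_a$ and $Y_0$ such that

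$$\mathcal LA=\varepsilon\Big(\sum_a\nabla_aY_a+\sqrt D\,Y_0\Big)+Z. \tag{5}$$

Differentiating and using (2), we obtain for $|\beta|=k\ge1$

$$\mathcal L\nabla^\beta A=Y'+\hbar^\kappa Y''+\nabla^\beta Z. \tag{6}$$

Here $Y'$ is a gradient term of order $k$, and $Y''$ is one of some finite order.

*Averages.* Let $\rho$ be a density with $\frac12\le\rho\le\hbar^{-n_1}$ for a fixed $n_1$, and let $\rho_s=\Phi^s\rho$. For time-dependent $V$ put

$$\langle V\rangle=\int_0^t\tau(\rho_sV_s)\,ds,\qquad|V|_\rho^2=\langle V^*V\rangle.$$

We shall use four rules:

$$|\langle\mathcal LV\rangle|\le2\sup_s\|V_s\|,\qquad|\langle U^*GV\rangle|\le\sup_s\|G_s\|\;|U|_\rho|V|_\rho, \tag{7}$$

$$\sqrt D\,|\langle V\rangle|\prec|V|_\rho,\qquad|\langle\nabla_aV\rangle|\prec|V|_\rho+|V^*|_\rho. \tag{8}$$

The first holds because $\tau(\rho_s\mathcal LV_s)=\frac d{ds}\tau(\rho_sV_s)$. The second and third are the Cauchy–Schwarz inequality, with $Dt\prec1$.

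For the fourth, compute

$$-\frac d{ds}\tau(\rho_s\log\rho_s)=\sum_a\tau(\nabla_a\rho_s\,\nabla_a\log\rho_s)\ge4\sum_a\|\nabla_a\sqrt{\rho_s}\|_2^2.$$

Classically the last step is an equality. For matrices it follows, in an eigenbasis of $\rho_s$, from $(u-v)(\log u-\log v)\ge4(\sqrt u-\sqrt v)^2$. Since $0\le\tau(\rho_s\log\rho_s)\le n_1|\log\hbar|$, we get

$$\int_0^t\|\nabla_a\sqrt{\rho_s}\|_2^2\,ds\prec1.$$

Integration by parts and the Leibniz rule give

$$|\tau(\rho_s\nabla_aV)|\le\|\nabla_a\sqrt{\rho_s}\|_2\big(\|V\sqrt{\rho_s}\|_2+\|V^*\sqrt{\rho_s}\|_2\big).$$

Cauchy–Schwarz in time completes the proof of (8).

Now define

$$c_{m,k}=1+\max\big\{|(\nabla^\alpha A)A^j|_\rho^2:\ 0\le j\le m,\ 1\le|\alpha|\le k\big\},\qquad c_m=c_{m,1}.$$

A priori $c_{m,k}\prec t_*\prec\hbar^{-2}$. Our aim is to show that $c_{0,k}\prec1$. The tool is the product rule

$$\mathcal L(U_1\cdots U_r)=\sum_iU_1\cdots(\mathcal LU_i)\cdots U_r+2\sum_{i<j}\sum_aU_1\cdots(\nabla_aU_i)\cdots(\nabla_aU_j)\cdots U_r. \tag{9}$$

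Terms containing $Z$ contribute $\prec t_*\hbar^4\prec\hbar^2$ to the averages below, and we leave them out.

*Reduction to first derivatives.* Apply (9) to the word $A^jFFA^j$, where $F=\nabla^\beta A$, $|\beta|=k\ge1$ and $j\le m$. By (7), the average of the left-hand side is $\prec1$. On the right there are three kinds of term.

1. If each $F$ receives a $\nabla_a$, we get $2\sum_a|(\nabla_aF)A^j|_\rho^2$.
2. In any other term of the double sum, consider the leftmost and rightmost letters that are derivatives of $A$. They occupy different positions. Their orders are at most $k+1$, and at most one has order $k+1$. Outside them stand only powers $A^i$ with $i\le m$, and the product between them has norm $\prec1$. By (7), the average is $\prec(c_{m,k}c_{m,k+1})^{1/2}$.
3. The terms of the single sum occur in adjoint pairs, so we may suppose that $\mathcal L$ acts in the right half of the word. Take $U=FA^j$ in (7), and use (5) or (6). The average is $\prec c_{m,k}+\hbar^\kappa c_{m,k'}$, for some $k'$ depending on $k$.

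Absorbing the second kind of term, we find

$$c_{m,k+1}\prec c_{m,k}+\hbar^\kappa c_{m,k'}.$$

By induction, for each $k$ there is a $k''$ with $c_{m,k}\prec c_m+\hbar^\kappa c_{m,k''}$. We iterate this $\lceil2/\kappa\rceil$ times and then use the a priori bound. The result is

$$c_{m,k}\prec c_m\qquad\text{for all }m,k. \tag{10}$$

*First derivatives.* Apply (9) to $A^{2m+2}$. The double sum consists of the terms

$$2A^i(\nabla_aA)A^{2m-i-j}(\nabla_aA)A^j,\qquad i+j\le2m.$$

For $i=j=m$ the average is $2|(\nabla_aA)A^m|_\rho^2$. Otherwise $\min(i,j)<m$, and the average is $\prec(c_ic_j)^{1/2}$.

The single sum consists of the terms $A^i(\mathcal LA)A^j$ with $i+j=2m+1$. We insert (5) and write

$$A^i(\nabla_aY_a)A^j=\nabla_a(A^iY_aA^j)-\nabla_a(A^i)\,Y_aA^j-A^iY_a\nabla_a(A^j).$$

The first term, and the term with $Y_0$, are estimated by (8). The other two are estimated by (7). Since $Y_a$ and $Y_a^*$ are gradient terms, (10) shows that the total contribution is $\prec\varepsilon c_{2m+1}$. As $c_m$ is nondecreasing in $m$, we conclude that

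$$c_m\prec1+\max_{0\le i<m}(c_ic_{2m-i})^{1/2}+\hbar^\kappa c_{2m+1}, \tag{11}$$

where the maximum is absent for $m=0$.

*Closing the hierarchy.* Suppose that $c_0\prec1$ fails. By a diagonal argument there is then a sequence of admissible data, with $\hbar\to0$, along which all the limits

$$\gamma_m=\lim\frac{\log c_m}{\log(1/\hbar)}\in[0,2]$$

exist and $\gamma_0>0$. By (11),

$$\gamma_m\le\max\Big\{0,\ \max_{i<m}\tfrac12(\gamma_i+\gamma_{2m-i}),\ \gamma_{2m+1}-\kappa\Big\}.$$

Since the $\gamma_m$ are bounded, we may choose $m$ to maximize $\gamma_m-\kappa\log(m+1)$. The second entry on the right is then less than $\gamma_m$, by strict concavity of the logarithm. So is the third, because $\gamma_{2m+1}\le\gamma_m+\kappa\log2$. Hence $\gamma_m=0$, which contradicts $\gamma_m\ge\gamma_0>0$. Thus $c_0\prec1$, and $c_{0,k}\prec1$ by (10).

*Conclusion.* By (5) and (8),

$$\big|\tau\big(\rho\,(e^{tK}A_t-A_0)\big)\big|=|\langle\mathcal LA\rangle|\prec\varepsilon.$$

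The restriction $\rho\ge\frac12$ is removed by applying this to the densities $(\rho+1)/2$ and $1$. In the quantum case every density is at most $d$, so the lemma follows. In the classical case we use densities supported in balls of radius $\hbar^3$. By Lemma 1, the function $e^{tK}A_t-A_0$ varies by $\prec\hbar^3D^{-1/2}\le\varepsilon$ on such a ball. ∎

## 5. Symbols from coherent states

The germ defines the symbol $q^*A(\psi)=\tau(q(\psi)A)$. Its adjoint is the coherent state quantization $Qf=\int_Pf(\psi)q(\psi)\,d\psi$. The map $q^*$ is injective and equivariant. By Schur's lemma, $B=q^*Q$ therefore acts on $V_l$ as a number $B_l$, which is positive for $l\le L$. One has $B_0=1$.

The Stratonovich–Weyl quantization (cf. [17]) is

$$W=QB^{-1/2}$$

in degrees $l\le L$, and is zero in higher degrees. It maps $V_0\oplus\dots\oplus V_L$ unitarily onto $\mathfrak A_{\rm qu}$, and respects $\partial_a$, $\tau$ and adjoints. The Wigner function of a state $\rho$ is $W^*\rho$.

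We need the anticommutator $J_aA=\frac12(X_aA+AX_a)$ in terms of symbols. Let $v_a$ be the vector field of the flow $\psi\mapsto e^{sT_a}\psi$ on $P$. Differentiating the normalized expectation value of $A$ along this flow gives

$$v_aq^*A=q^*(S_aA+AS_a)-2Lx_a\,q^*A.$$

Moreover, $v_a=[\Delta,x_a]+Mx_a$. Indeed, both sides are vector fields, since $\Delta x_a=-Mx_a$, and both send $x_b$ to $\langle\psi|T_aT_b+T_bT_a|\psi\rangle-2x_ax_b$. With our choice of $\hbar$ it follows that

$$q^*J_a=\big(x_a+\tfrac\hbar2[\Delta,x_a]\big)q^*. \tag{12}$$

Multiplication by $x_a$ maps $V_l$ into $V_{l-1}\oplus V_l\oplus V_{l+1}$. Put

$$y_l=\tfrac\hbar2(\lambda_{l+1}-\lambda_l)=\hbar(l+M/2).$$

The operator in (12) is obtained from $x_a$ by multiplying the block $V_l\to V_{l+1}$ by $1-y_l$, and the reverse block by $1+y_l$. Since $q^*J_aQ$ is self-adjoint, we recover the known eigenvalues (cf. [18])

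$$B_l=\prod_{i<l}\frac{1-y_i}{1+y_i}\le e^{-\hbar\lambda_l}\qquad(l\le L). \tag{13}$$

In $W^*J_aW$ both blocks therefore carry the factor $(1-y_l^2)^{1/2}$. With ${\rm ad}=[\Delta,\cdot\,]$, this reads

$$W^*J_aW=\big(1-\tfrac14\hbar^2{\rm ad}^2\big)^{1/2}x_a\qquad\text{in degrees }l\le L. \tag{14}$$

For $M=2$, equivalent formulae are found in [19].

**Lemma 3.**

*(a) There is an $R\in\mathcal R_1$ with $q^*K_{\rm qu}=(K_{\rm cl}+R)q^*$.*

*(b) Let $D\ge\hbar^{4/3}$, and let $A\in\mathfrak A_{\rm qu}$ and $f\in\mathfrak A_{\rm cl}$ have bandwidth $D^{-1/2}$. Then*

$$W^*K_{\rm qu}A=(K_{\rm cl}+R)W^*A+Z,\qquad WK_{\rm cl}f=(K_{\rm qu}+R')Wf+Z',$$

*where $R,R'\in\mathcal R_2$ and $Z,Z'$ are remainders.*

*Proof.* All the maps intertwine $\Delta$, so only $\xi$ matters. By polarization we may take $h=x^k$, where $x$ is a real linear combination of the $x_a$. Let $X$, $J$ and $\partial$ be the corresponding combinations. Left and right multiplication by $X$ are the commuting operators $J\mp\frac{i\hbar}2\partial$. Therefore

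$$\xi_{\rm cl}=kx^{k-1}\partial,\qquad\xi_{\rm qu}=\sum_{j\ {\rm odd}}\binom kj\Big(-\frac{\hbar^2}4\Big)^{(j-1)/2}J^{k-j}\partial^j. \tag{15}$$

The operators $\hbar^n\sum_{|\alpha|\le n}E_\alpha\partial^\alpha$ form a two-sided ideal $\mathcal I_n$ of $\mathcal S$, and $\mathcal I_n\partial\subset\mathcal R_n$. By (15), it suffices to show that $J-x$ lies in $\mathcal I_n$ after transport by the relevant map. For (a) this is (12).

For (b), identify the low degrees of the two algebras through $W$. By Lemma 1 we may restrict to degrees at most $l=\hbar^{-\eta}D^{-1/2}+k\le\hbar^{-3/4}$, with $\eta$ small. On functions we expand (14) in a binomial series. On matrices we expand its inverse, $x=(1-\frac14\hbar^2{\rm ad}^2)^{-1/2}J$.

For $j\ge1$, both ${\rm ad}^{2j}x$ and ${\rm ad}^{2j}J$ have the form $\sum_{|\alpha|\le2j}b_\alpha\partial^\alpha$ on their respective algebras. Hence each term after the first lies in $\mathcal I_2$.

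The operators are block tridiagonal, so truncation after $N$ terms causes an error $O((\hbar l)^{2N})=O(\hbar^{N/2})$ in the operator norm for $\|\cdot\|_2$. In degrees at most $L$ one has $\|\cdot\|\le d\,\|\cdot\|_2$. A large fixed $N$, independent of $\eta$, therefore gives $\|Z\|,\|Z'\|\le\hbar^4$. By (3), each $\nabla_a$ costs a factor $O(\hbar^{-\eta})$. Since $\eta$ is arbitrary, $Z$ and $Z'$ are remainders. ∎

The Wigner function of a product state is $w_\psi=W^*q(\psi)=B^{1/2}\delta_\psi$, where $\delta_\psi$ is the point mass at $\psi$. It need not be positive, but it is close to the heat kernel $g_\psi=e^{\hbar\Delta/2}\delta_\psi$, which is a probability density.

**Lemma 4.** *The elements $q(\psi)$, $w_\psi$ and $g_\psi$ have bandwidth $\hbar^{-1/2}$, and*

$$\|w_\psi-g_\psi\|_1+\|q(\psi)-Wg_\psi\|_1\prec\hbar.$$

*Proof.* The bandwidths follow from (13) and the polynomial growth of $\dim V_l$. We may therefore restrict to degrees $l\le\hbar^{-1/2-\eta}$. There $g_\psi=e^\Theta w_\psi$, where $\Theta$ acts on $V_l$ as

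$$\sum_{i<l}({\rm artanh}\,y_i-y_i)=\sum_{j\ge1}\frac{\hbar^{2j+1}}{2j+1}\sum_{i<l}(i+M/2)^{2j+1}.$$

By the symmetry of the Bernoulli polynomials, the inner sum is an even polynomial in $l+(M-1)/2$. It is thus a polynomial of degree $j+1$ in $\lambda_l$.

Truncating the series at a large fixed $j$ leaves an arbitrarily high power of $\hbar$. Applying (3) to the remaining terms shows that $\Theta$ has operator norm $O(\hbar^{1-4\eta})$ for $\|\cdot\|_1$, in either algebra. Now apply $e^{-\Theta}-1$ to $g_\psi$ and $e^\Theta-1$ to $q(\psi)$, and use $\|g_\psi\|_1=\|q(\psi)\|_1=1$. ∎

## 6. The example of one-axis twisting

Before proving the upper bounds, we show how much noise is necessary. Take $M=2$, with $T_a$ half the Pauli matrices, and $h=x_3^2$. This is the squeezing Hamiltonian of [20].

**Proposition.**

*(a) Let $\psi=(1,1)/\sqrt2$ and $0\le D=o(\hbar)$. Then at fixed $t$*

$$p\big(q(\psi)(t),\,\mathbb E\,q(\psi(t))\big)\to(1+t^2/4)^{-1/2}.$$

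*(b) There are $t_0,c>0$ such that, for large $L$ and all $0<D\le1$, the maps*

$$\Phi^{t_0}_{\rm qu}-W\Phi^{t_0}_{\rm cl}W^*\qquad\text{and}\qquad W^*\Phi^{t_0}_{\rm qu}W-\Phi^{t_0}_{\rm cl}$$

*have operator norm at least $c\min(1,\hbar^2D^{-3/2})$ for $\|\cdot\|_1$.*

*Proof.* (a) In the state $\otimes^L\psi$, the observable $S_3$ is a sum of $L$ independent symmetric variables $\pm\frac12$. By the central limit theorem, the expectation of $e^{-it\hbar S_3^2}$ tends to $(1+it/2)^{-1/2}$. So for $D=0$ the survival probability tends to $(1+t^2/4)^{-1/2}$.

Let $\Pi$ be the projection onto $\otimes^L\psi$. The fourth central moments of the $S_a$ are $O(L^2)$, so $\Delta\Pi$ has unnormalized Hilbert–Schmidt norm $O(L)$. By Duhamel's formula and the first bound in (4), the noise changes the survival probability by $O(DL)=o(1)$.

Classically, the function $v=1-|\langle\psi|\cdot\rangle|^2=\frac12-x_1$ satisfies $K_{\rm cl}v\le v+D$. Hence

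$$\mathbb E\,(1-v(\psi(t)))^L\ge1-LDe^t\to1.$$

Thus $\|\mathbb E\,q(\psi(t))-q(\psi)\|_1\to0$, and (a) follows from the uniform continuity of $p$ in trace norm.

(b) Let $l$ be the least even integer not below $\min(D^{-1/2},\hbar^{-2/3})$, and put $\mu=\hbar^2l^3$. Let $f$ be the normalized spherical harmonic $Y_l^{l/2}$, and let $f_s=W^*e^{sK_{\rm qu}}Wf$. By (4), $\|\partial^\alpha f_s\|_2\le Cl^{|\alpha|}$ for $s\le1$.

Using (14) and $|\sqrt{1-y^2}-1+y^2/2|\le y^4$, we obtain

$$\dot f_s=(K_{\rm cl}+R)f_s+z_s,\qquad R=-\tfrac14\hbar^2({\rm ad}^2x_3)\,\partial_3,\qquad\|\partial^\alpha z_s\|_2\le C\hbar^4l^{5+|\alpha|}.$$

The component of $x_3f$ in $V_{l+1}$ has norm

$$\frac12\left(\frac{(l+1)^2-l^2/4}{4(l+1)^2-1}\right)^{1/2}\ge\frac{\sqrt3}8,$$

so that $\|Rf\|_2\ge c\mu$. Since $Dl^2$ and $\mu$ are bounded,

$$\big\|(\tfrac d{ds}-K_{\rm cl})Rf_s\big\|_2=\big\|[R,K_{\rm cl}]f_s+R^2f_s+Rz_s\big\|_2\le C\mu.$$

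Also $\|D\Delta Rf_s\|_2\le C\mu$. As $\xi_{\rm cl}$ is antisymmetric, it follows that $\|Rf_s\|_2\ge(c-Cs)\mu$.

Duhamel's formula now gives

$$\|f_s-e^{sK_{\rm cl}}f-sRf_s\|_2\le C\mu(s\hbar^2l^2+s^2).$$

Hence $\|f_{t_0}-e^{t_0K_{\rm cl}}f\|_2\ge c'\mu$ for a small fixed $t_0$. The same holds after applying $W$, since the part of degree above $L$ is negligible.

Let $E$ be either map in (b). We have shown that its operator norm for $\|\cdot\|_2$ is at least a constant times $\mu$. The square of that norm is the spectral radius of $E^*E$, which is at most the product of the norms of $E$ and $E^*$ for $\|\cdot\|_1$. These two norms are equal. Indeed, $E^*$ arises from $E$ by $h\mapsto-h$, and this change is implemented by an isometry: transposition on matrices, and $x_2\mapsto-x_2$ on functions. ∎

## 7. Mean-field systems

We return to arbitrary $M$ and $h$. No assumption is made on the classical flow, which may be integrable, chaotic or mixed.

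**Theorem 1.** *For every $\eta>0$ there is a constant $C$, depending only on $\eta$, $M$ and the bounds for $h$, such that for all $L$ and all $0<D\le1$*

$$\sup_{t\ge0}\ \sup_{\psi\in P}\ \big\|q(\psi)(t)-\mathbb E\,q(\psi(t))\big\|_1\le C\,\frac{\hbar^{1-\eta}}D.$$

*In particular, if $D=\hbar^\gamma$ with $0\le\gamma<1$, then*

$$\lim_{\hbar\to0}\ \inf_{t\ge0,\ \psi\in P}\ p\big(q(\psi)(t),\,\mathbb E\,q(\psi(t))\big)=1.$$

*Proof.* We may assume that $\eta\le1/3$. We may also assume that $\hbar/D\le\hbar^\eta$ and that $L$ is large, since otherwise the bound is trivial.

Let $A\in\mathfrak A_{\rm qu}$ be self-adjoint with $\|A\|\le1$, and put $f_u=q^*e^{uK_{\rm qu}}A$. By duality, we must show that

$$\|f_t-e^{tK_{\rm cl}}f_0\|\prec\hbar/D.$$

We have $\|f_u\|\le1$, and Lemma 3 gives $\dot f_u=(K_{\rm cl}+R)f_u$ with $R\in\mathcal R_1$.

For $u\le1$, the function $f_u$ has bandwidth $\min(\hbar^{-1},(Du)^{-1/2})$ by (4). Lemma 1 then gives

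$$\|Rf_u\|\prec\hbar\min\big(\hbar^{-2},(Du)^{-1}\big).$$

The integral of this over $[0,1]$ is $\prec\hbar/D$, so Duhamel's formula settles $t\le1$.

For $1\le t\le t_*$, apply Lemma 2 with $n=1$ to $A_s=f_{t-s}$, $0\le s\le t-1$. This gives $\|f_t-e^{(t-1)K_{\rm cl}}f_1\|\prec\hbar/D$, to which we add the error at time 1.

For $t\ge t_*$, both functions differ negligibly from $\tau(A)$ by Lemma 1(c). ∎

Thus the full $L$-particle state stays close to a separable state for ever. The classical flow in Theorem 1 may equally be generated by the limiting Hamiltonian $\tilde H$ of [1], since this changes $\xi_{\rm cl}$ by an element of $\mathcal R_1$. By part (a) of the Proposition, the limit formula fails for $\gamma>1$. For weaker noise one has to allow squeezed states, which Weyl quantization does.

**Theorem 2.** *Fix $\kappa,\eta,t_0>0$. There is a constant $C$ such that, for large $L$, for $\hbar^{4/3-\kappa}\le D\le1$, and for all $\rho\in\mathfrak A_{\rm qu}$ and $f\in\mathfrak A_{\rm cl}$,*

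$$\sup_{t\ge t_0}\big\|\Phi_{\rm qu}^t\rho-W\Phi_{\rm cl}^tW^*\rho\big\|_1\le C\,\hbar^{2-\eta}D^{-3/2}\,\|\rho\|_1, \tag{16}$$

$$\sup_{t\ge t_0}\big\|W^*\Phi_{\rm qu}^tWf-\Phi_{\rm cl}^tf\big\|_1\le C\,\hbar^{2-\eta}D^{-3/2}\,\|f\|_1. \tag{17}$$

*For families $\rho,f$ of bandwidth $D^{-1/2}$ with $\|\rho\|_1,\|f\|_1\le2$, both differences are $\prec\hbar^2D^{-3/2}$ uniformly in $t\ge0$.*

*Proof.* We may take $\kappa\le1/3$. Put $\varepsilon=\hbar^2D^{-3/2}\le\hbar^\kappa$.

We first treat observables. Let $A\in\mathfrak A_{\rm qu}$ and $g\in\mathfrak A_{\rm cl}$ be self-adjoint, of norm at most 1 and of bandwidth $D^{-1/2}$. We claim that for all $t\ge0$

$$\|e^{tK_{\rm qu}}A-We^{tK_{\rm cl}}W^*A\|\prec\varepsilon,\qquad\|W^*e^{tK_{\rm qu}}Wg-e^{tK_{\rm cl}}g\|\prec\varepsilon. \tag{18}$$

The family $A(u)=We^{uK_{\rm cl}}W^*A$ has bandwidth $D^{-1/2}$ uniformly in $u$, and $A(0)=A$. Suppose that $t\le t_*$ and that $\|A(u)\|\le2$ on $[0,t]$. By Lemma 3(b), the family $A_s=A(t-s)$ satisfies the hypotheses of Lemma 2 in $\mathfrak A_{\rm qu}$, with $n=2$. This gives the first bound in (18) at time $t$, and hence

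$$\|A(t)\|\le1+O(\hbar^{\kappa/2}).$$

For large $L$, the continuous function $\|A(t)\|$ therefore never reaches 2 on $[0,t_*]$, and the bound holds on that whole interval. Later times are covered by Lemma 1(c).

The second bound follows by the same argument in $\mathfrak A_{\rm cl}$, applied to $W^*e^{uK_{\rm qu}}Wg$. The initial value of this family differs negligibly from $g$.

We now pass to states. It suffices to consider self-adjoint $\rho,f$ with $\|\rho\|_1,\|f\|_1\le2$. Let $\sigma$ be the difference in (16) or (17).

The norms $\|\rho\|_2$ and $\|Wf\|_2$ are bounded by a power of $1/\hbar$. So is $\|\Phi_{\rm cl}^{t_0/2}f\|_2$, by (4), Sobolev embedding and duality. By (4), $\sigma$ therefore has bandwidth $D^{-1/2}$ for $t\ge t_0$. If the initial data have this bandwidth, the same is true for $t\ge0$. In either case there is a fixed $n_0$ such that

$$\|(D\Delta)^N\sigma\|_2\le C_N\hbar^{-n_0}\qquad\text{for all }N.$$

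Let $N=N(\hbar)\to\infty$ so slowly that $2^N+C_N\le|\log\hbar|$. Put

$$s=D\hbar^{(n_0+2)/N},\qquad G=1-(1-e^{s\Delta})^N.$$

Then

$$\|\sigma-G\sigma\|_1\le\|(s\Delta)^N\sigma\|_2\prec\hbar^2\le\varepsilon.$$

Let $A$ be any self-adjoint element of the relevant algebra with $\|A\|\le1$. By the binomial theorem, $\|2^{-N}GA\|\le1$. Since $s^{-1}\prec D^{-1}$, this element has bandwidth $D^{-1/2}$, uniformly in $A$. Thus (18) gives

$$|\tau(A\,G\sigma)|=|\tau(\sigma\,GA)|\prec2^N\varepsilon\prec\varepsilon.$$

Taking the supremum over $A$ yields $\|G\sigma\|_1\prec\varepsilon$, and hence $\|\sigma\|_1\prec\varepsilon$. ∎

By part (b) of the Proposition, the rates in (16) and (17) are optimal apart from the factor $\hbar^{-\eta}$, and the exponent $4/3$ cannot be increased. That lower bound concerns the worst initial data. For a coherent initial state on flat phase space, cf. [8].

For product states, Theorem 2 gives a version of (1) in the range not covered by Theorem 1.

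**Corollary.** *Let $\hbar^{4/3-\kappa}\le D\le\hbar$. Let $f_t=\Phi_{\rm cl}^tg_\psi$ be the probability density of the classical diffusion started from $g_\psi$, and let $\sigma_t$ be the normalized positive part of $Wf_t$. Then, uniformly in $t\ge0$ and $\psi\in P$,*

$$\|q(\psi)(t)-Wf_t\|_1+\|W^*q(\psi)(t)-f_t\|_1\prec\hbar^2D^{-3/2},$$

*and*

$$\lim_{\hbar\to0}\ \inf_{t\ge0,\ \psi\in P}\ p\big(q(\psi)(t),\,\sigma_t\big)=1.$$

*Proof.* Since $\hbar^{-1/2}\le D^{-1/2}$, the last statement of Theorem 2 applies to $\rho=Wg_\psi$ and to $f=w_\psi$. We have $Ww_\psi=q(\psi)$, and $W^*Wg_\psi-g_\psi$ is negligible. The first estimate now follows from Lemma 4 and the contractivity of $\Phi^t$.

If $e=\|q(\psi)(t)-Wf_t\|_1$, then the negative part of $Wf_t$ has trace at most $e$. Since $\tau(Wf_t)=1$, we get $\|\sigma_t-Wf_t\|_1\le2e$. Hence $1-p\le3e$. ∎

The proofs rely on the compactness of phase space and on the absence of friction. Together these make the entropy monotone and its total increase logarithmic in $L$. The flat phase spaces and general Lindbladians of [7,9] are therefore not covered, and the driven resonators studied in [12] indicate that uniformity in time can fail when friction creates competing attractors. Within the present class of models, a noise that disappears in the classical limit suffices to keep a large finite system close to its classical counterpart indefinitely.
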